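\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\title{Polynomial statistics for arbitrary\\ FI-hyperplane arrangements over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}
\maketitle

\begin{abstract}
Church, Ellenberg and Farb showed that polynomial statistics of squarefree polynomials over $\F_q$ converge, as the degree $n$ grows, to a series built from stable cohomology. They extended this to polynomials whose roots avoid a finite list of linear relations, under a growth hypothesis, and asked when that hypothesis holds. We show that it holds for exactly two arrangements, and that the series diverges as soon as some relation involves three or more variables. Nevertheless the statistics converge for every arrangement and every $q$, and the series is an asymptotic expansion of the limit. For relations in at most $d$ variables, the optimal exponent in a uniform power-saving error term is $\min\{2/(2d-1),\,1/\lfloor d^2/4\rfloor\}$. In characteristic at least $5$, the proportion of polynomials that are squarefree with no three roots in arithmetic progression has a positive limit and a secondary term of size $q^{-2n/5}$.
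\end{abstract}

\section{Introduction}

This paper counts polynomials over a finite field whose roots satisfy none of a given list of linear relations. Fix a finite set $L$ of nonzero linear forms over a finite field $\F_{q_0}$, containing $x_1-x_2$. Let $d\geq 2$ be the largest number of variables that actually occur in one form of $L$. Throughout, $q$ is a power of $q_0$.

Substituting distinct coordinates of $\A^n$ into the forms of $L$ in all possible ways gives a hyperplane arrangement, with complement $\cA(L)_n$. These are the FI-hyperplane arrangements of Church, Ellenberg and Farb \cite{CEF}. The $\F_q$-points of $\cB(L)_n=\cA(L)_n/S_n$ are the monic squarefree polynomials of degree $n$ whose roots in $\overline{\F}_q$ satisfy no relation from $L$. For instance, $L=\{x_1-x_2\}$ gives all squarefree polynomials, and
\[L_{\mathrm{AP}}=\{x_1-x_2,\ x_1-2x_2+x_3\}\]
gives those with no three roots in arithmetic progression.

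A \emph{character polynomial} $P\in\Q[X_1,X_2,\ldots]$ is evaluated on a polynomial $f$ by taking $X_k$ to be the number of irreducible factors of degree $k$. It is evaluated on a permutation $\sigma$ by taking $X_k$ to be the number $c_k(\sigma)$ of $k$-cycles. We set $\deg X_k=k$. The products $\binom{X}{\lambda}=\prod_k\binom{X_k}{\lambda_k}$, of degree $|\lambda|=\sum k\lambda_k$, form a basis. Put
\[\mu_n(P)=q^{-n}\sum_{f\in\cB(L)_n(\F_q)}P(f),\qquad
h^i_n(P)=\big\langle P,H^i(\cA(L)_n)\big\rangle_{S_n},\]
where $H^i$ is $\ell$-adic cohomology over $\overline{\F}_q$. By \cite[Theorem 3.7]{CEF},
\begin{equation}\label{eq:GL}
\mu_n(P)=\sum_{i=0}^n(-1)^i\frac{h^i_n(P)}{q^i}.
\end{equation}

\para{The convergence problem}
For large $n$ the multiplicity $h^i_n(P)$ takes a constant value $h^i(P)$. The main theorem of \cite{CEF} says that for $L=\{x_1-x_2\}$ one may pass to the limit in \eqref{eq:GL}:
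\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\mu_n(P)=\sum_{i=0}^\infty(-1)^i\frac{h^i(P)}{q^i}.
\end{equation}
Its general form \cite[Theorem 3.13]{CEF} gives \eqref{eq:limit} whenever $\cA(L)$ is \emph{convergent}. This means that for each $P$ the numbers $|h^i_n(P)|$ are bounded, uniformly in $n$, by a subexponential function of $i$. Church, Ellenberg and Farb ask whether $\cA(L_{\mathrm{AP}})$ is convergent, and raise the possibility that every $\cA(L)$ over a finite field is.

The case $L=\{x_1-x_2\}$ is now well understood. Hersh--Reiner \cite{HR} improved the stable range. Chen \cite{Ch}, building on Fulman \cite{Fu}, found the sharp range $n\geq i+\deg P+1$ and an exact generating function. Analogues of \eqref{eq:limit} were proved by Farb--Wolfson \cite{FW} for configuration spaces of smooth varieties, by Jim\'enez Rolland--Wilson \cite{JW} in type B/C, and by Casto \cite{Ca} for orbit configuration spaces. Each of these three proofs rests on a subexponential bound. Gadish \cite{G1,G2} treats general subspace arrangements, with such a bound as a hypothesis of the limit formula. Harman \cite{Ha} studies the coefficients of the point count of $\cA(L)_n$ for the relation $x_1+x_2+x_3$ in characteristic $3$.

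Our first theorem needs no hypothesis on $L$ or on $q$. Set
\[\kappa=\lfloor d^2/4\rfloor,\qquad \delta_d=\min\Big\{\frac{2}{2d-1},\ \frac1\kappa\Big\}.\]

\begin{maintheorem}[{\bf Stability of polynomial statistics for every arrangement}]\label{th:main}
For every character polynomial $P$, the multiplicity $h^i_n(P)$ is constant for $n\geq(d-\frac12)i+\deg P+\frac12|L|$. For every $q$ the limit $\mu(P)=\lim_{n\to\infty}\mu_n(P)$ exists, and $\mu(1)>0$. Moreover:
\begin{enumerate}[(a)]
\item For $0<\alpha<\delta_d$ there is $C=C(L,\alpha)$ such that, for all $q$, all $n$ and all $P=\binom X\lambda$,
\[|\mu_n(P)-\mu(P)|\leq q^{\,C-\alpha(n-\deg P)}.\]
\item There is $C=C(L,P)$ such that, for all $q$ and all integers $I\geq1$,
\[\Big|\mu(P)-\sum_{i<I}(-1)^i\frac{h^i(P)}{q^i}\Big|\leq\Big(\frac{C\,I^{d-2}}{q}\Big)^{I}.\]
\item For every $d\geq2$ there is an $L$ for which (a) fails for every $\alpha>\delta_d$.
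\end{enumerate}
\end{maintheorem}

For $d\leq3$ the failure in (c) already occurs with $P=1$ and $q$ fixed. For $d\geq4$ our example lets $q$ and $\lambda$ grow, and we do not determine the best exponent for one fixed pair $(q,P)$. The stable range alone would suggest the exponent $2/(2d-1)$, by the reasoning of \cite[\S1.1]{CEF}. Part (c) shows that for $d\geq4$ the true uniform exponent is smaller.

Part (b) replaces \eqref{eq:limit} by an asymptotic expansion. The next theorem shows that this is necessary, and answers both questions of \cite{CEF}.

\begin{maintheorem}[{\bf Growth of the stable cohomology}]\label{th:growth}\mbox{}
\begin{enumerate}[(a)]
\item $\cA(L)$ is convergent if and only if it is the arrangement given by $\{x_1-x_2\}$ or by $\{x_1-x_2,\,x_1\}$.
\item If $d=2$, then \eqref{eq:limit} holds for all $P$ and $q$, and the series converges absolutely.
\item If $d\geq3$, then $h^i(1)=i^{(d-2+o(1))i}$ as $i\to\infty$. So for $P=1$ the series in \eqref{eq:limit} diverges for every $q$.
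\end{enumerate}
\end{maintheorem}

Part (a) does not conflict with \cite{JW,Ca}, where invariants are taken under wreath products instead of $S_n$.

\para{Secondary terms}
For $d=3$ we can go well beyond the first error term.

\begin{maintheorem}[{\bf Relations among three roots}]\label{th:three}
Let $d=3$, and fix $q$ and $P$. There are quasipolynomials $Q_r$ of period $2r+1$, for $r=2,4,6,\ldots$, such that for every $\alpha<\frac12$,
\[\mu_n(P)=\mu(P)+\sum_{r/(2r+1)\leq\alpha}Q_r(n)\,q^{-rn/(2r+1)}+O(q^{-\alpha n}).\]
The series $\sum\mu_n(1)u^n$ continues meromorphically to $|u|<\sqrt q$, and the circle $|u|=\sqrt q$ is a natural boundary. For $L=L_{\mathrm{AP}}$ in characteristic at least $5$ and $P=1$, the function $Q_2$ is periodic and not identically zero.
\end{maintheorem}

Table A collects the answers.

\begin{center}
\begin{tabular}{llll}
&\underline{series \eqref{eq:limit}, $P=1$}&\underline{exponent $\delta_d$}&\underline{an $L$ for which $\delta_d$ is optimal}\\[6pt]
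$d=2$&converges&$2/3$&$\{x_1-x_2,\ x_1+x_2\}$, $q$ odd\\[3pt]
$d=3$&diverges&$2/5$&$L_{\mathrm{AP}}$, characteristic $\geq5$\\[3pt]
$d\geq4$&diverges&$1/\lfloor d^2/4\rfloor$&$\{x_1+\cdots+x_s: 1\leq s\leq d\}$, $q$ even
\end{tabular}\\[6pt]
Table A
\end{center}

\para{Method}
We expand the point count over hypergraphs of relations, and divide the generating function by the contribution of small trees. What remains is supported on configurations of roots that satisfy many independent relations, and we count these directly. Expansions over small connected hypergraphs are familiar for random subsets (see \cite{MNPS}). Zhang's examples \cite{Zh} show that they can diverge earlier than degree bounds suggest, and Theorem~\ref{th:main}(c) is a phenomenon of a similar kind. Removing zeta factors one at a time, and finding a natural boundary from their zeros, goes back to Estermann's work on Euler products \cite{Es}. Counting graphs to prove divergence was used in \cite{JW} for free symmetric FI-algebras.

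\para{Outline of paper}
Section~\ref{s:graphs} sets up the expansion and proves the stable range. Section~\ref{s:estimate} contains the main estimate and the proof of Theorem~\ref{th:main}(a). Section~\ref{s:sharp} proves that $\mu(1)>0$, and then Theorems~\ref{th:three} and~\ref{th:main}(c). Section~\ref{s:growth} proves Theorems~\ref{th:main}(b) and~\ref{th:growth}. The letter $C$ denotes constants that may change from line to line but never depend on $q$ or $n$.

\section{Point counts and graphs of linear relations}\label{s:graphs}

This section rewrites both sides of \eqref{eq:GL} as sums over graphs whose edges are linear forms, and factors the resulting generating function.

\subsection{Light and heavy graphs}

An \emph{edge} on a finite set $V$ is a linear form in $(x_v)_{v\in V}$, taken up to scalars, obtained by substituting distinct variables into a form of $L$. Its vertices are the $v$ for which $x_v$ occurs. A \emph{graph} is a set $V$ together with a set $E$ of edges on it. Its rank $\rk E$ is the dimension of the span of $E$. Components, cycles, forests and trees are defined by means of the vertex--edge incidence graph, and an isolated vertex is a component.

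\begin{lemma}\label{le:rank}
Suppose that every component of $(V,E)$ meets $V_0\subset V$. After the variables in $V_0$ are set to zero, $E$ has rank at least $|V\setminus V_0|/(d-1)$.
\end{lemma}

\begin{proof}
Start from $V_0$. Repeatedly choose an edge that meets both the current set and its complement, and adjoin its vertices. Each chosen edge brings between $1$ and $d-1$ new variables. So the chosen edges are independent, and there are at least $|V\setminus V_0|/(d-1)$ of them.
\end{proof}

In particular a connected graph of rank $r$ has at most
\[v_r=(d-1)r+1\]
vertices. Call it \emph{tight} if it has exactly $v_r$. The ratios $\theta_r=r/v_r$ increase strictly to $1/(d-1)$, and $\theta_2=2/(2d-1)$.

Fix an integer $R\geq1$. A connected graph is \emph{light} if it is tight of rank at most $R$, and \emph{heavy} otherwise. There are finitely many light graphs up to isomorphism. An isolated vertex is light.

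\begin{lemma}\label{le:heavy}\mbox{}
\begin{enumerate}[(i)]
\item A heavy graph on $v$ vertices has rank at least $\theta_{R+1}v$.
\item A connected graph with a heavy subgraph is heavy.
\item Let $d\geq3$. In a forest whose edges all have $d$ vertices, a combination of two or more edges with nonzero coefficients involves more than $d$ variables.
\item Let $d\geq3$. The tight graphs of rank $r$ are the trees with $r$ edges, each having $d$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
A connected graph on $v$ vertices fails to be tight exactly when its rank is at least $v/(d-1)$. This gives (i). By Lemma~\ref{le:rank} this inequality passes to connected supergraphs, as does having rank greater than $R$. This gives (ii).

A forest with at least two edges contains two edges that each share at most one vertex with the others. So the combination in (iii) involves at least $2(d-1)>d$ variables.

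For (iv), run the proof of Lemma~\ref{le:rank} from one vertex of a tight graph. It must choose exactly $r$ edges, each bringing $d-1$ new vertices. They form a tree and span all the edges, so by (iii) there are no other edges. The converse is immediate.
\end{proof}

\subsection{The generating function}

For a permutation $\sigma$ of $V$, let $c(\sigma)$ be its number of cycles, and let
\[X_\sigma=\big\{x\in\overline{\F}_q^{\,V}\ \big|\ x_{\sigma(v)}=x_v^q\text{ for all }v\big\}.\]
We give this set of $q^{|V|}$ points the uniform probability measure. Coordinates in different cycles are independent. Let $E(x)$ be the set of edges that vanish at $x$; it is $\sigma$-stable. Call $x$ \emph{free} if $E(x)=\emptyset$, and let $p(\sigma)$ be the probability of this event.

By Galois descent, a $\sigma$-stable linear subspace of dimension $k$ defined over $\F_q$ contains exactly $q^k$ points of $X_\sigma$. So a $\sigma$-stable set $E$ of edges vanishes with probability $q^{-\rk E}$. Writing $\operatorname{o}(E)$ for the number of $\sigma$-orbits in $E$, inclusion--exclusion gives
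\begin{equation}\label{eq:IE}
p(\sigma)=\sum_{E\ \sigma\text{-stable}}(-1)^{\operatorname{o}(E)}q^{-\rk E}.
\end{equation}
Each $f\in\cB(L)_n(\F_q)$ has $n!$ orderings of its roots, and each ordering lies in exactly one $X_\sigma$. Hence
\begin{equation}\label{eq:mu}
\mu_n(P)=\frac1{n!}\sum_{\sigma\in S_n}P(\sigma)p(\sigma).
\end{equation}
For variables $z=(z_1,z_2,\ldots)$ put $z^\sigma=\prod_kz_k^{c_k(\sigma)}$, and define the formal series
\[Z(z;u,y)=\sum_{n\geq0}\frac{u^n}{n!}\sum_{\sigma\in S_n}z^\sigma\sum_{E\ \sigma\text{-stable}}(-1)^{\operatorname{o}(E)}y^{\rk E}.\]
Let $Z_\lambda$ be the coefficient of $(z-1)^\lambda=\prod_k(z_k-1)^{\lambda_k}$ in $Z$. At $y=1/q$ it equals $\sum_n\mu_n(\binom X\lambda)u^n$. Since \eqref{eq:GL} holds for infinitely many $q$, it follows that
\begin{equation}\label{eq:Zlambda}
Z_\lambda=\sum_{n,i}h^i_n\big({\textstyle\binom X\lambda}\big)(-y)^iu^n.
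\end{equation}

Separating the light components of a graph from the heavy ones gives a factorization
\begin{equation}\label{eq:factor}
Z=T\cdot\Psi.
\end{equation}
Here $T$ and $\Psi$ are defined like $Z$, but using only graphs whose components are all light, respectively all heavy.

The factor $T$ is explicit. Let
\[t_r(z)=\frac1{v_r!}\sum_{(E,\sigma)}(-1)^{\operatorname{o}(E)}z^\sigma,\]
summed over tight graphs $E$ of rank $r$ on $[v_r]=\{1,\ldots,v_r\}$ and their automorphisms $\sigma$. Suppose that a permutation $\sigma$ cyclically permutes $m$ components, each with $v$ vertices. This structure is described by one component, the automorphism $\sigma^m$ of that component, and the successive bijections to the other components. The component can be chosen in $m$ ways, and the vertex sets and bijections in $(mv)!/v!$ ways. So the exponential formula gives
\begin{equation}\label{eq:T}
T=\exp\Big(\sum_{r=0}^R\sum_{m\geq1}t_r(z_m,z_{2m},\ldots)\frac{(u^{v_r}y^r)^m}{m}\Big).
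\end{equation}
Write $\one=(1,1,\ldots)$ and $\chi_r=t_r(\one)$. The sign $(-1)^{\operatorname{o}(E)}$ is $(-1)^{|E|}$ times the sign of $\sigma$ acting on $E$. Therefore
\begin{equation}\label{eq:chi}
\chi_r=\sum_{[E]}(-1)^{|E|},\qquad T(\one;u,y)=\prod_{r=0}^R(1-u^{v_r}y^r)^{-\chi_r},
\end{equation}
where $[E]$ runs over the isomorphism classes of tight graphs of rank $r$ whose automorphisms all permute the edges evenly. We have $t_0=z_1$, $\chi_0=1$ and $-|L|\leq\chi_1\leq-1$. For $R=1$ the factorization reads
\begin{equation}\label{eq:J}
\begin{split}
(1-u)Z&=\exp\Big(\sum_k(z_k-1)\frac{u^k}k\Big)\cdot J,\\
J&=(1-u^dy)^{-\chi_1}\exp\Big(\sum_m\big(t_1(z_m,z_{2m},\ldots)-\chi_1\big)\frac{(u^dy)^m}m\Big)\,\Psi.
\end{split}
\end{equation}

\begin{proposition}[{\bf Stable range}]\label{pr:range}
The multiplicity $h^i_n(P)$ is constant for $n\geq(d-\frac12)i+\deg P+\frac12|L|$.
\end{proposition}

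\begin{proof}
Give $u$ weight $1$, give $y$ weight $-(d-\frac12)$, and give $z_k-1$ weight $-k$. The monomial $u^dy$ has weight $\frac12$, and every monomial of $t_1(z_m,z_{2m},\ldots)-\chi_1$ has weight at most $-m$. So all monomials in the two exponentials of \eqref{eq:J} have weight at most $0$. The same holds for $\Psi$, by Lemma~\ref{le:heavy}(i). Hence all monomials of $(1-u)Z$ have weight at most $\frac12|L|$. By \eqref{eq:Zlambda}, $h^i_n(\binom X\lambda)=h^i_{n-1}(\binom X\lambda)$ whenever $n-(d-\frac12)i-|\lambda|>\frac12|L|$.
\end{proof}

\section{Convergence of point counts}\label{s:estimate}

From now on $y=1/q$, and we drop $y$ from the notation. We will show that $\Psi$ converges on a disc of radius greater than $1$. Absolute values cannot be taken graph by graph, so we first carry out the cancellation at each point $x$.

\subsection{Cancellation at a point}

We need to allow some roots to be fixed in advance. Let $O$ be a finite set with a permutation $\sigma_0$, and fix $\xi\in X_{\sigma_0}$. For $\tau\in S_n$ write $\sigma=\sigma_0\sqcup\tau$. Call $x\in X_\tau$ \emph{tangled} if the graph $E(\xi,x)$ on $O\sqcup[n]$ has no light component inside $[n]$. Put
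\[W_\xi(\tau)=\sum_\Phi\Prob\big(\Phi\subset E(x)\text{ and $x$ is tangled}\big),\]
where $\Phi$ runs over the $\tau$-stable graphs on $[n]$ whose components are all light. Put also
\[w_\xi(\tau)=\E_{x\in X_\tau}\sum_E(-1)^{\operatorname{o}(E)},\qquad
\Psi_\xi(z;u)=\sum_n\frac{u^n}{n!}\sum_{\tau\in S_n}z^\tau w_\xi(\tau),\]
where $E$ runs over the $\sigma$-stable subsets of $E(\xi,x)$ having no light component inside $[n]$. When $O=\emptyset$ we omit $\xi$; then $\Psi_\xi$ is the series $\Psi$ of \eqref{eq:factor}.

\begin{lemma}\label{le:cancel}
We have $|w_\xi(\tau)|\leq2^{c(\tau)}W_\xi(\tau)$, and
\begin{equation}\label{eq:relative}
\sum_n\frac{u^n}{n!}\sum_{\tau\in S_n}z^\tau\Prob\big((\xi,x)\text{ is free}\big)=T(z;u)\,\Psi_\xi(z;u).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:relative}, apply inclusion--exclusion as in \eqref{eq:IE} and split off the light components inside $[n]$. Their coordinates are independent of the others.

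For the inequality, fix $x$. If $x$ is not tangled, the sum over $E$ is empty by Lemma~\ref{le:heavy}(ii). In general, the indicator that $E$ has no light component inside $[n]$ equals $\sum_U(-1)^{k(U)}$. Here $U$ runs over the stable unions of such components, and $k(U)$ is the number of orbits of components in $U$. Insert this, and fix $U$ and $\Phi=E|_U$. The rest of $E$ then runs over all stable sets of edges of $E(\xi,x)$ that avoid $U$, so its signed sum is $0$ or $1$. There are at most $2^{c(\tau)}$ choices of $U$. Finally $\Phi$, with isolated vertices added, is one of the graphs in the definition of $W_\xi(\tau)$.
\end{proof}

\subsection{Counting tangled configurations}

The next lemma is the central estimate. Its second hypothesis is the source of the number $\kappa=\max_j j(d-j)$.

\begin{lemma}[{\bf Long cycles are rarely tangled}]\label{le:main}
Let $\alpha,\gamma>0$ satisfy
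\begin{equation}\label{eq:hyp}
\alpha<\theta_{R+1},\qquad \alpha+(d-j-1)\gamma<\frac1j\quad(1\leq j\leq d-1).
\end{equation}
There are $C,\varepsilon>0$, depending only on $L,R,\alpha,\gamma$, with the following property. If $m,N>0$ are real and $n+|O|\leq N\leq q^{\gamma m}$, then for every $\xi$,
\[\frac{q^{\alpha n}}{n!}\sum_\tau4^{c(\tau)}W_\xi(\tau)\leq\exp\big(CNq^{-\varepsilon m}\big),\]
where $\tau$ runs over the permutations of $[n]$ whose cycles all have length at least $m$.
\end{lemma}

\begin{proof}
Let $2\varepsilon$ be the smallest gap in the inequalities \eqref{eq:hyp}. The case $j=d-1$ gives $\alpha-\frac1{d-1}\leq-2\varepsilon$.

\emph{Step 1: cutting $[n]$ into clusters.} Fix $\tau$, $\Phi$, and a tangled $x$ with $\Phi\subset E(x)$. We maintain a $\sigma$-stable set of \emph{explored} vertices, consisting of $O$ and some components of $\Phi$. At first only $O$ is explored.

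If there is an unexplored component of $\Phi$, call it $(D,F)$ and enlarge it as follows. As long as $(D,F)$ is light, it is not a component of $E(\xi,x)$, because $x$ is tangled. So some edge $e\in E(\xi,x)\setminus F$ meets $D$. Adjoin to $(D,F)$ all unexplored components of $\Phi$ that meet $e$.
\begin{itemize}
\item If $e$ has an explored vertex, stop. This is the \emph{attached} case.
\item Otherwise add $e$ to $F$, so that $(D,F)$ is connected again. If it is heavy, stop; this is the \emph{closed} case. If it is light, repeat.
\end{itemize}
Light graphs have bounded size, so the process stops with $|D|,|F|\leq C$. The \emph{cluster} $U$ is the union of the $\tau$-translates of $D$. Declare it explored and start again. In the end the clusters partition $[n]$.

The \emph{record} of a cluster consists of $U$, $\tau|_U$, $F$, $F\cap\Phi$, and in the attached case the last edge $e$. The unordered set of records determines $\tau$ and $\Phi$. Let $r_U$ be the rank of all $\sigma$-translates of the edges in the record, after the variables outside $U$ are set to zero.

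Consider a set of records that arises in this way. The translates of the recorded edges must vanish at $(\xi,x)$, and this is an affine linear system in $x$. Its homogeneous part is $\tau$-stable. It is also block triangular for the order in which the clusters were found, so it has rank at least $\sum r_U$. The solutions in $X_\tau$, if any, form a coset of the homogeneous solutions. Thus a random $x\in X_\tau$ produces this set of records with probability at most $\prod_Uq^{-r_U}$.

\emph{Step 2: the weight of one cluster.} Give a record the weight $4^{c(\tau|_U)}q^{\alpha|U|-r_U}$. Fix a set $U$ of size $s\geq m$. There are at most $s!$ choices of $\tau|_U$, and $c(\tau|_U)\leq|D|\leq C$. There are at most $Cs^C$ choices for the rest of the record, apart from the vertices of $e$ outside $U$.

In the closed case, every component of the graph formed by the translates of $F$ contains a translate of $(D,F)$. Lemma~\ref{le:heavy} gives $r_U\geq\theta_{R+1}s$, so $q^{\alpha s-r_U}\leq q^{-2\varepsilon s}$.

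In the attached case, suppose that $e$ has $j$ vertices in $U$, so $1\leq j\leq d-1$. Let $U_0$ be the union of the cycles through them, and let $s_0=|U_0|\geq m$. Restricted to $U$, the translates of $e$ involve $j$ variables each, and together they involve exactly the variables of $U_0$. So their rank is at least $s_0/j$. Every vertex of $U$ is joined to $U_0$ by translates of $F$. Lemma~\ref{le:rank} therefore gives
\[r_U\geq\frac{s_0}j+\frac{s-s_0}{d-1}.\]
The vertices of $e$ outside $U$ can be chosen in at most $N^{d-j}\leq Nq^{(d-j-1)\gamma s_0}$ ways, and
\[Nq^{(d-j-1)\gamma s_0}\,q^{\alpha s-r_U}\leq
Nq^{(\alpha+(d-j-1)\gamma-\frac1j)s_0+(\alpha-\frac1{d-1})(s-s_0)}\leq Nq^{-2\varepsilon s}.\]
So the records on $U$ have total weight at most $s!\,Cs^CNq^{-2\varepsilon s}$.

\emph{Step 3: summing.} By Step 1, the quantity to be bounded is at most $1/n!$ times the sum, over set partitions of $[n]$, of the product of these total weights. By the exponential formula this is at most
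\[\exp\Big(\sum_{s\geq m}Cs^CNq^{-2\varepsilon s}\Big)\leq\exp\Big(Nq^{-\varepsilon m}\sum_{s\geq1}Cs^C2^{-\varepsilon s}\Big).\qedhere\]
\end{proof}

\begin{proposition}[{\bf Convergence of the heavy factor}]\label{pr:Psi}
If $0<\alpha<\min\{\theta_{R+1},1/\kappa\}$, then
\[\sum_{n\geq0}\frac{q^{\alpha n}}{n!}\sum_{\sigma\in S_n}2^{c(\sigma)}|w(\sigma)|\leq C(L,R,\alpha).\]
In particular $\Psi(z;u)$ converges absolutely, and is bounded independently of $q$, for $|u|\leq q^\alpha$ and $|z_k|\leq2$.
\end{proposition}

\begin{proof}
Choose $\beta>\alpha$ in the same range. Since $j(d-j)\leq\kappa$, the pair $(\beta,\beta)$ satisfies \eqref{eq:hyp}. Let $n\geq2$, and define $m>0$ by $q^{\beta m}=n$. We claim that
\begin{equation}\label{eq:claim}
\frac{q^{\beta n}}{n!}\sum_{\sigma\in S_n}4^{c(\sigma)}W(\sigma)\leq\exp(Cn/m)=q^{C\beta n/\log n}.
\end{equation}
Given $\sigma$ and $\Phi$, let $O$ be the union of the components of $\Phi$ that meet a cycle of length less than $m$. This set is $\sigma$-stable. Fix $O$, $\sigma|_O$, $\Phi|_O$ and $\xi=x|_O$. If $x$ is tangled, so is its restriction to the complement of $O$, relative to $\xi$. By Lemma~\ref{le:main} with $N=n$, the complement of $O$ contributes a factor of at most $\exp(Cnq^{-\varepsilon m})\leq\exp(Cn/m)$.

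It remains to sum over the data on $O$, with weight $4^{c(\sigma|_O)}q^{\beta|O|-\rk\Phi|_O}/|O|!$. An orbit of components in $O$ has length $k<m$, because $k$ divides the length of every cycle that meets it. If these components have rank $r$, the orbit contains at most $v_R$ cycles and contributes the power $q^{k(\beta v_r-r)}\leq q^{\beta k}$. As in \eqref{eq:T}, the sum is at most $\exp(C\sum_{k<m}q^{\beta k}/k)$. Using $m/k\leq1+m-k$ for $1\leq k<m$, we get
\[\sum_{k<m}\frac{q^{\beta k}}k\leq\frac nm\sum_{k<m}(1+m-k)2^{-\beta(m-k)}\leq\frac{Cn}m.\]
This proves \eqref{eq:claim}.

By Lemma~\ref{le:cancel} and \eqref{eq:claim}, the $n$th term of the series in the proposition is at most $2^{-(\beta-\alpha)n/2}$ for $n\geq n_0$, where $n_0$ does not depend on $q$. For $n<n_0$, Lemma~\ref{le:heavy}(i) gives $|w(\sigma)|\leq Cq^{-\theta_{R+1}n}$.
\end{proof}

\subsection{The power-saving bound}

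\begin{proof}[Proof of Theorem~\ref{th:main}(a), and of the existence of $\mu(P)$]
Take $R=1$, so that Proposition~\ref{pr:Psi} applies to $\alpha$. Since $(d-1)\alpha<1$, we can choose $\beta$ with $\max\{0,d\alpha-1\}<\beta<\alpha$. Suppose that $|u|\leq q^\alpha$, and that $|z_k-1|\leq q^{-\beta k}$ for all $k$. Then
\[\big|t_1(z_m,z_{2m},\ldots)-\chi_1\big|\cdot|u^d/q|^m\leq Cq^{(d\alpha-1-\beta)m}.\]
Hence the function $J$ of \eqref{eq:J} satisfies $|J|\leq q^C$. By Cauchy's inequality, its coefficient of $(z-1)^\nu$ is at most $q^{C+\beta|\nu|}$ in absolute value.

The coefficient of $(z-1)^\nu$ in $\exp(\sum(z_k-1)u^k/k)$ is $u^{|\nu|}/\prod_kk^{\nu_k}\nu_k!$. The sum of $1/\prod_kk^{\nu_k}\nu_k!$ over all $\nu$ with $|\nu|=s$ is $1$. So for $|u|\leq q^\alpha$,
\[|(1-u)Z_\lambda(u)|\leq\sum_{s=0}^{|\lambda|}q^{\alpha s}q^{C+\beta(|\lambda|-s)}\leq q^{C'+\alpha|\lambda|},\]
with $C'$ independent of $\lambda$ and $q$. For $P=\binom X\lambda$, Cauchy's inequality in $u$ now gives $|\mu_n(P)-\mu_{n-1}(P)|\leq q^{C'-\alpha(n-|\lambda|)}$. Summing this geometric series proves (a). The limit exists for every $P$ by linearity.
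\end{proof}

\section{Secondary terms and the optimal exponent}\label{s:sharp}

Two different things limit the exponent in Theorem~\ref{th:main}. For $d\leq3$ it is a pole coming from tight graphs of rank two. For $d\geq4$ it is a small set of roots that excludes a positive proportion of the irreducible polynomials of some degree.

\subsection{Poles and zeros}

\begin{proposition}[{\bf Meromorphic continuation}]\label{pr:mero}
For every $P$, $q$ and $R$, the function
\[\prod_{r=0}^R\Big(1-\frac{u^{v_r}}{q^r}\Big)^{\chi_r}\cdot\sum_n\mu_n(P)u^n\]
extends holomorphically to the disc $|u|<q^{\min\{\theta_{R+1},1/\kappa\}}$. For $P=1$ it is positive at every positive real point of this disc. In particular $\mu(1)>0$.
\end{proposition}

\begin{proof}
Let only $z_1,\ldots,z_{|\lambda|}$ differ from $1$. By \eqref{eq:T}, $T(z;u)/T(\one;u)$ is then the exponential of a polynomial. So $Z(z;u)/T(\one;u)$ is holomorphic by Proposition~\ref{pr:Psi}. Taking the coefficient of $(z-1)^\lambda$ proves the first claim.

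For $P=1$ the function is $\Psi(\one;u)$. Fix $u>0$ in the disc. Let $z^{a,b}$ have entries $1$ for $a<k\leq b$ and $0$ otherwise. All nonconstant terms of $\Psi(z^{a,b};u)$ have degree greater than $a$. By absolute convergence we can fix $a$ so that $\Psi(z^{a,b};u)\geq\frac12$ for all $b>a$.

The series $Z(z^{a,b};u)$ is the finite sum of $(u/q)^{\deg f}$ over those $f\in\bigcup_n\cB(L)_n(\F_q)$ whose irreducible factors have degrees in $(a,b]$. Hence $Z(z^{0,b};u)\geq Z(z^{a,b};u)$. The factors $T$ are positive, so
\[\Psi(z^{0,b};u)\geq\frac12\cdot\frac{T(z^{a,b};u)}{T(z^{0,b};u)}.\]
Only the terms of \eqref{eq:T} with $m\leq a$ survive in this ratio, so it has a positive lower bound independent of $b$. Letting $b\to\infty$ gives $\Psi(\one;u)>0$. Finally, with $R=1$ we have $\mu(1)=(1-1/q)^{-\chi_1}\Psi(\one;1)$.
\end{proof}

The roots of $u^{v_r}=q^r$ lie on the circle $|u|=q^{\theta_r}$, and these circles are distinct. If $d\leq3$ then $\kappa=d-1$, so each circle lies inside the disc of Proposition~\ref{pr:mero} for large $R$. In that case $\sum\mu_n(1)u^n$ has order exactly $-\chi_r$ at $u=q^{\theta_r}$.

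\begin{proof}[Proof of Theorem~\ref{th:three}]
Letting $R$ grow continues $\sum\mu_n(P)u^n$ to $|u|<\sqrt q$. By Lemma~\ref{le:heavy}(iv) and \eqref{eq:chi}, $(-1)^r\chi_r$ counts the tight trees with $r$ edges whose automorphisms all permute the edges evenly. So poles occur only where $u^{2r+1}=q^r$ with $r$ even. Subtracting their principal parts and applying Cauchy's inequality gives the expansion.

For odd $r\geq7$, join three paths with $1$, $2$ and $r-3$ edges at a common end vertex. Every automorphism of this tree fixes every edge, so $\chi_r<0$. Thus $\sum\mu_n(1)u^n$ vanishes at all roots of $u^{2r+1}=q^r$. These roots accumulate at every point of $|u|=\sqrt q$, so that circle is a natural boundary.

For $L_{\mathrm{AP}}$ in characteristic at least $5$, an edge with three vertices has a well-defined middle and two interchangeable ends. There are three tight trees with two edges, glued end to end, middle to middle, or middle to end. The first two have an automorphism exchanging the edges, and the third does not. So $\chi_2=1$. The poles on $|u|=q^{2/5}$ are therefore at most simple, and there is one at $u=q^{2/5}$. This says that $Q_2$ is periodic and not identically zero.
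\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(c) for $d\leq3$]
For $d=3$ use Theorem~\ref{th:three}. For $d=2$ take $L=\{x_1-x_2,x_1+x_2\}$ with $q$ odd. There are five tight graphs of rank two: three paths and two triangles. All but the path $\{x_1-x_2,\,x_2+x_3\}$ have an automorphism that acts on the edges as a transposition. So $\chi_2=1$, and there is a pole at $u=q^{2/3}$.
\end{proof}

\subsection{Four or more variables}

We will fix about $q^{1/\lfloor d/2\rfloor}$ roots in $\F_q$, and show that they force a generating function to be very small on a real segment. It must then be very large somewhere else. For this we use the two-constants theorem \cite[\S4.3]{Ra} in the following form. There is an absolute $\omega\in(0,1)$ such that, if $S$ is entire, $|S|\leq A$ on $|u|\leq r$, and $|S|\leq B$ on the segment $[r/2,r]$, then $|S(0)|\leq A^{1-\omega}B^\omega$.

\begin{proof}[Proof of Theorem~\ref{th:main}(c) for $d\geq4$]
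Let $L=\{x_1+\cdots+x_s:1\leq s\leq d\}$ over $\F_2$, and take $R=1$. Put $a=\lfloor d/2\rfloor$ and $b=\lceil d/2\rceil$, so that $\kappa=ab\geq d$ and $\delta_d=1/\kappa$. Suppose that (a) holds for some $\alpha>1/\kappa$.

Choose $\gamma$ with $\frac{b}{(b+1)\kappa}<\gamma<\frac1\kappa$. The pair $(1/\kappa,\gamma)$ satisfies \eqref{eq:hyp}. Indeed $1/\kappa\leq1/d<\theta_2<1/(d-1)$, and for $j\leq d-2$ we have $1/\kappa+(d-j-1)\gamma<(d-j)/\kappa\leq1/j$. So we can fix $\beta\in(1/\kappa,\alpha)$ such that $(\beta,\gamma)$ satisfies \eqref{eq:hyp} and $\beta b<\gamma(b+1)$. Set
\[q=2^{a\nu},\qquad K=2^{\nu-1},\qquad\rho=q^\beta,\qquad M=\rho^b,\]
and let the integer $\nu$ tend to infinity. Since $\beta b>1/a$, we have $K\log q=o(M)$.

\emph{Step 1: free points of $\F_q^K$ exist.} We use the classical BCH construction \cite{MS}. Identify $\F_q$ with $(\F_{2^\nu})^a$ as an $\F_2$-vector space. Consider the $K$ vectors $(t,t^3,\ldots,t^{2a-1})$, where $t$ has trace $1$ over $\F_2$. An odd number of them cannot sum to zero, by the trace condition. If a nonempty set of at most $2a$ of them summed to zero, then by squaring, the first $2a$ power sums of the corresponding $t$ would vanish. A Vandermonde determinant rules this out. So these vectors give a free point, and $\pi=p(\id_K)$ is at least $q^{-K}$.

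\emph{Step 2: each of them excludes many $b$-cycles.} For any free point of $\F_q^K$, the $\binom Ka$ sums of $a$ coordinates are distinct, because $2a\leq d$. The sum of the coordinates along a $b$-cycle is the trace of a uniform element of $\F_{q^b}$, so it is uniform in $\F_q$. In a free point it must avoid all $\binom Ka$ sums, because $a+b=d$. Hence for every $\tau$,
\begin{equation}\label{eq:decay}
p(\id_K\sqcup\,\tau)\leq\pi(1-\eta)^{c_b(\tau)},\qquad\text{where }\eta=\frac1q\binom Ka\longrightarrow\frac1{2^aa!}.
\end{equation}

\emph{Step 3: the generating function.} Define
\[G(u)=\frac{1-u}\pi\sum_n\frac{u^n}{n!}\sum_{\tau\in S_n}p(\id_K\sqcup\,\tau)
=\frac{K!}{\pi}(1-u)\sum_n\mu_{K+n}\big({\textstyle\binom{X_1}K}\big)u^n,\]
where the second equality follows from \eqref{eq:mu}. We have $G(0)=1$. Our assumption and Step 1 give
\begin{equation}\label{eq:G}
|G(u)|\leq q^{O(K)}=e^{o(M)}\qquad\text{for }|u|\leq\rho.
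\end{equation}

Let $z^*$ have entries $0$ for $k\leq b$ and $1$ for $k>b$. Separate the cycles of length at most $b$ from the others, and apply \eqref{eq:relative} to the latter. This gives the formal identity
\[G(u)=(1-u)T(z^*;u)\cdot\frac1\pi\sum_{s\geq0}\frac{u^s}{s!}\sum_{\tau}\ \E_{\xi\in X_{\id_K\sqcup\tau}}\big[1_{\xi\text{ free}}\,\Psi_\xi(z^*;u)\big],\]
where now $\tau\in S_s$ has only cycles of length at most $b$. As in \eqref{eq:J}, and since $\chi_1=-1$,
\[(1-u)T(z^*;u)=\Big(1-\frac{u^d}q\Big)\exp\Big(-\sum_{k\leq b}\frac{u^k}k+\sum_{m\leq b}C_m\Big(\frac{u^d}q\Big)^m\Big)\]
for constants $C_m$ depending only on $d$. We have $\rho^d/q=o(\rho)$. So for $|u|\leq\rho$ this entire function has modulus at most $\exp(-\Re(u^b)/b+o(M))$.

\emph{Step 4: truncation.} In the formal identity keep only the terms with $s\leq4M$, and only the terms of degree at most $4M$ in each $\Psi_\xi$. Call the resulting entire function $S(u)$. Then $S-G$ vanishes to order greater than $4M$ at $0$.

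For large $q$ we have $K+8M\leq q^{\gamma(b+1)}$. Apply Lemmas~\ref{le:cancel} and~\ref{le:main} with the pair $(\beta,\gamma)$, with $m=b+1$ and with $N=K+8M$. They show that each truncated $\Psi_\xi$ has modulus at most $(4M+1)\exp(CNq^{-\varepsilon})=e^{o(M)}$ on $|u|\leq\rho$. By \eqref{eq:decay} and the exponential formula,
\[\frac1\pi\sum_s\frac{|u|^s}{s!}\sum_\tau p(\id_K\sqcup\,\tau)\leq\exp\Big(\sum_{k<b}\frac{|u|^k}k+(1-\eta)\frac{|u|^b}b\Big).\]
Altogether
\begin{equation}\label{eq:S}
|S(u)|\leq\exp\Big(\frac{(1-\eta)|u|^b-\Re(u^b)}b+o(M)\Big)\qquad\text{for }|u|\leq\rho.
\end{equation}

\emph{Step 5: the contradiction.} By \eqref{eq:G} and \eqref{eq:S}, $|S-G|\leq e^{2M}$ on $|u|\leq\rho$ for large $q$. The Schwarz lemma gives $|S-G|\leq e^{2M}2^{-4M}\leq1$ on $|u|\leq\rho/2$. So $|S|\leq e^{o(M)}$ on this smaller disc. On the real segment $[\rho/4,\rho/2]$, \eqref{eq:S} gives $|S|\leq e^{-cM}$ for large $q$, with a fixed $c>0$. By the two-constants theorem, $1=|S(0)|\leq e^{-\omega cM+o(M)}$. This is false for large $q$.
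\end{proof}

\section{Growth of the stable cohomology}\label{s:growth}

It remains to estimate the multiplicities $h^i_n(P)$. We use that the $\ell$-adic cohomology ring of a hyperplane complement is its Orlik--Solomon algebra \cite{Le,Ki}. We also use the following standard properties of that algebra \cite[Chapter 3]{OT}.
\begin{itemize}
\item It has one generator $\omega_e$ for each edge $e$, and $S_n$ permutes these generators.
\item $H^i$ is spanned by the products $\omega_E$ over independent sets $E$ of $i$ edges, and these products are nonzero.
\item $H^i$ is the direct sum, over flats $Y$ of codimension $i$, of the spans of those $\omega_E$ for which $E$ cuts out $Y$. The summand for $Y$ is the top cohomology of the arrangement of hyperplanes containing $Y$.
\item The algebra of a subarrangement embeds in the algebra of the arrangement.
\end{itemize}

\subsection{Upper bounds and the asymptotic expansion}

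Let $V$ be a representation of $S_n$ and let $a=|\lambda|$. If $a>n$ then $\langle\binom X\lambda,V\rangle=0$. Otherwise it is the trace on $V^{S_{n-a}}$ of a permutation of cycle type $\lambda$, divided by $\prod_kk^{\lambda_k}\lambda_k!$. So its absolute value is at most $\dim V^{S_{n-a}}$.

An $S_n$-orbit of graphs with $i$ edges splits into at most $(di+1)^a$ orbits under $S_{n-a}$. Indeed each of the $a$ marked vertices is either isolated or one of at most $di$ others. Hence, for any $S_n$-stable family $\mathcal E$ of sets of $i$ edges whose products span $H^i(\cA(L)_n)$,
\begin{equation}\label{eq:orbits}
|h^i_n(P)|\leq C(P)\,(di+1)^{\deg P}\,|\mathcal E/S_n|.
\end{equation}

\begin{proposition}\label{pr:upper}
There is $C=C(L,P)$ with $|h^i_n(P)|\leq(Ci^{d-2})^i$ for all $n$ and all $i\geq1$.
\end{proposition}

\begin{proof}
By \eqref{eq:orbits} it suffices to count isomorphism classes of graphs with $i$ independent edges and no isolated vertex. First suppose that the graph is connected, with $v$ vertices, so that $i\leq v\leq di$.

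Give some vertex the number $1$. Visit the vertices in numerical order. At each one, list the edges through it that have not yet been listed, numbering new vertices as they appear. For each edge we note its form in $L$, the position of the visited vertex, and the positions of the new vertices. This allows $C^i$ possibilities. The visited vertices form a nondecreasing sequence, which allows at most $2^{i+v}$ possibilities. At most $(d-1)i-(v-1)\leq(d-2)i+1$ positions remain, each with at most $v$ choices. So there are at most $(Ci^{d-2})^i$ connected graphs.

For general graphs, multiply over the components and sum over the $2^{i-1}$ compositions of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Take $n=C_1I$ for a large integer $C_1=C_1(L,P)$. Then $h^i_n(P)=h^i(P)$ for $i<I$ by Proposition~\ref{pr:range}, and $|\mu_n(P)-\mu(P)|\leq Cq^{-I}$ by part (a). By Proposition~\ref{pr:upper} there is $C_2\geq1$ such that $s=C_2I^{d-2}/q$ satisfies $|h^i_n(P)|q^{-i}\leq s^i$ for $1\leq i\leq n$.

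If $s\leq\frac12$, then \eqref{eq:GL} bounds the difference in (b) by $Cq^{-I}+2s^I\leq(C+2)s^I$. If $s>\frac12$, we use that $|\mu(P)|$ and $|h^0(P)|$ are bounded independently of $q$; the first bound follows from \eqref{eq:mu}. The difference is then at most $C+\sum_{1\leq i<I}s^i\leq(C+1)(2s)^I$.
\end{proof}

\subsection{Three or more variables}

\begin{proof}[Proof of Theorem~\ref{th:growth}(c)]
The upper bound is Proposition~\ref{pr:upper}. For the lower bound we construct many graphs whose automorphisms fix every edge. All their edges come from one form of $L$ with $d$ variables, placed in one chosen way on each set of $d$ vertices that we use.

Let $i$ be large and let $k=\lfloor i/\log i\rfloor$. Start with a path of $4k+2$ edges, in which consecutive edges share one vertex and other pairs are disjoint. Call the shared vertices $p_1,\ldots,p_{4k+1}$, and put $B=\{p_2,p_4,\ldots,p_{2k}\}$. Now add $t=i-4k-2$ \emph{chords}, one at a time. A chord is an edge consisting of one new vertex and $d-1$ vertices of $B$. We require these $d-1$ vertices to lie in fewer than $2di/k$ earlier chords each, and to be at pairwise distance greater than $d$ in the current graph.

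At every stage at least $k/2$ vertices of $B$ meet the first requirement. All degrees are $O(\log i)$, so only $(\log i)^{O(1)}$ vertices lie within distance $d$ of a given one. The number of sets of chords obtained is therefore at least
\[\frac1{t!}\Big(\frac{(k/3)^{d-1}}{(d-1)!}\Big)^t=i^{(d-2-o(1))i}.\]

Let $E$ be one of these graphs. Since $d\geq3$, each edge has a vertex lying in no other edge. So $E$ is independent, and a combination of more than $d$ edges with nonzero coefficients involves more than $d$ variables. Any set of at most $d$ edges is a forest, by the distance requirement. By Lemma~\ref{le:heavy}(iii), the only edges in the span of $E$ are thus the elements of $E$. Hence the flat $Y_E$ cut out by $E$ determines $E$.

The chords are exactly the edges with at least two vertices of degree at least $3$. So an isomorphism between two of our graphs takes the path to the path. It cannot reverse the path, since the vertices of degree at least $3$ lie in its first half. It therefore fixes every $p_j$. This shows that different sets of chords give non-isomorphic graphs, and that every automorphism fixes every edge.

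For $n\geq di$ it follows that the flats $Y_E$ lie in distinct $S_n$-orbits, and that the stabilizer of $Y_E$ fixes $\omega_E$. The orbit sums of the classes $\omega_E$ are then linearly independent invariants in $H^i(\cA(L)_n)$.
\end{proof}

\subsection{Two variables}

\begin{proof}[Proof of Theorem~\ref{th:growth}(b)]
The arrangement is contained in the one formed by all $x_v$ and all $x_v-cx_w$ with $c\in\F_{q_0}^\times$. The bound \eqref{eq:orbits} came from a bound on dimensions of invariants, so we may count orbits for this larger arrangement.

If two of its edges have the same largest vertex, then eliminating that variable gives a third edge on smaller vertices. By the Orlik--Solomon relations, the cohomology is therefore spanned by products of edges with distinct largest vertices. Each component of such a product is a tree, rooted at its smallest vertex $v$, possibly together with the edge $x_v$.

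Suppose that a vertex of such a tree has two children. The three-term relation rewrites the product in terms of the two trees in which one child hangs from the other. This increases the total distance to the root, so repeating it ends with paths that start at the root.

Put $g=q_0-1$. Up to isomorphism there are at most $2g^r$ components of this kind with $r$ edges. So the number of $S_n$-orbits of our spanning products in degree $i$ is at most the coefficient of $y^i$ in
\[\prod_{r\geq1}(1-y^r)^{-2g^r}.\]
This product converges for $|y|<1/g$, and $1/q<1/g$. By \eqref{eq:orbits}, the series $\sum_i\sup_n|h^i_n(P)|q^{-i}$ converges. Dominated convergence in \eqref{eq:GL} now gives \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:growth}(a)]
By \cite[Definition 3.12]{CEF}, convergence is equivalent to a subexponential bound on $\dim H^i(\cA(L)_n)^{S_{n-a}}$, uniform in $n$, for each $a$. It holds for $\{x_1-x_2\}$ by \cite[Proposition 4.2]{CEF}. For $L=\{x_1-x_2,x_1\}$ there is an $S_n$-equivariant isomorphism $\cA(L)_n\times\A^1\cong\cA(x_1-x_2)_{n+1}$, so this arrangement is convergent too.

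By part (c), the only remaining case is that $d=2$ and $x_1-cx_2$ is an edge for some $c\neq0,1$. For $s\geq1$ consider the flat
\[x_1=\cdots=x_s=cx_{s+1}=\cdots=cx_{2s+1}.\]
Its stabilizer is $S_s\times S_{s+1}\times S_{n-2s-1}$. After rescaling, the hyperplanes containing it form the braid arrangement on $2s+1$ letters. By Lehrer--Solomon \cite{LS}, the top cohomology of that arrangement is induced from a one-dimensional character of the group generated by a $(2s+1)$-cycle.

All cycles of a power of that cycle have the same length, and $s$ and $s+1$ are coprime. So the induced character vanishes on every nonidentity element of $S_s\times S_{s+1}$. Its degree is $(2s)!$, and therefore
\[h^{2s}(1)\geq\frac{(2s)!}{s!\,(s+1)!}.\]
These are the Catalan numbers, which grow exponentially. So $\cA(L)$ is not convergent.
\end{proof}

\end{document}
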